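\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\supp}{supp}

\title[A direct proof of the sharp higher order Sobolev inequality]
{A Direct Proof of the Sharp Higher Order Sobolev Inequality on Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,g)$ be a closed Riemannian manifold of dimension $n>2m$. Zeitler and Carletti showed, by blow-up analysis, that
\[ \norm{u}_{2^\#}^2 \leq K(m,n) \int_M |\Delta^{\frac m2} u|^2 \, dv_g + B \norm{u}_{H^2_{m-1}(M)}^2 \]
for some $B$ and all $u\in H^2_m(M)$, where $2^\#=\frac{2n}{n-2m}$ and $K(m,n)$ is the best Euclidean constant. We deduce this directly from the Euclidean inequality. After localizing, we take normal coordinates at the center of mass of $|u|^{2^\#}$ and average the Euclidean inequality over $2n$ explicit multiples of $u$, all of the same $L^{2^\#}$ norm. Concavity produces a negative quadratic term which absorbs the curvature error. The proof uses no partial differential equation, no concentration analysis and no information on extremal functions. It includes the theorems of Hebey--Vaugon ($m=1$) and Hebey ($m=2$).
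\end{abstract}

\maketitle

\section{Introduction}

The best constant in a critical Sobolev inequality on a manifold is dictated by the corresponding inequality on $\bbR^n$. For integers $m\geq1$ and $n>2m$, put $2^\#=\frac{2n}{n-2m}$ and let $K(m,n)$ be the smallest constant such that
\begin{equation}\label{euclid}
\norm{v}_{2^\#}^2 \leq K(m,n)\int_{\bbR^n} |\Delta^{\frac m2} v|^2\,dx \qquad\text{for all } v\in C_c^\infty(\bbR^n).
\end{equation}
For odd $m$, the notation $\Delta^{\frac m2}$ stands for $\nabla\Delta^{\frac{m-1}{2}}$. The value of $K(1,n)$ was found by Aubin \cite{aubin76} and Talenti \cite{talenti}; for general $m$ see Lieb \cite{lieb} and Swanson \cite{swanson}. We will not need this value.

On a closed Riemannian manifold $(M,g)$, let $H^2_k(M)$ be the Sobolev space with norm $\norm{u}_{H^2_k(M)}^2=\sum_{i=0}^k\int_M|\nabla^iu|^2\,dv_g$. Here (\ref{euclid}) remains true with constant $K(m,n)+\epsilon$ once a term $B_\epsilon\norm{u}^2_{H^2_{m-1}(M)}$ is added, and no constant below $K(m,n)$ is possible. These facts are due to Aubin \cite{aubin76} for $m=1$, to Djadli--Hebey--Ledoux \cite{dhl} for $m=2$, and to Mazumdar \cite{mazumdar} in general. Aubin's conjecture that $\epsilon=0$ is allowed when $m=1$ was confirmed by Hebey--Vaugon \cite{hv}. Hebey \cite{hebey} settled the case $m=2$, and Zeitler \cite{zeitler} and Carletti \cite{carletti} independently settled all orders. The purpose of this paper is to give a short and elementary proof of their result.

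\begin{theorem}\label{main}
Suppose that $(M,g)$ is a closed Riemannian manifold of dimension $n$ and that $m$ is an integer with $1\leq m<\frac n2$. There is a constant $B$, depending only on $(M,g)$ and $m$, such that every $u\in H^2_m(M)$ satisfies
\begin{equation}\label{sharp}
\norm{u}_{2^\#}^2 \leq K(m,n) \int_M |\Delta^{\frac m2} u|^2 \, dv_g + B \norm{u}_{H^2_{m-1}(M)}^2 .
\end{equation}
\end{theorem}

\begin{remark}
Both earlier proofs assume that (\ref{sharp}) fails and study the blow-up, as $\alpha\to\infty$, of positive solutions of $(\Delta+\alpha)^mu=\lambda_\alpha u^{2^\#-1}$. Zeitler, following Hebey, establishes a pointwise bound and $L^2$ concentration for these solutions. Carletti describes them pointwise by means of the Green's function of $(\Delta+\alpha)^m$. No such equation appears below, and the only substantial input is (\ref{euclid}) itself.
\end{remark}

Theorem \ref{main} is proved in Section 2. The obstacle is the same as in \cite{hebey,zeitler}: transferring (\ref{euclid}) to $M$ in normal coordinates costs a multiple of $\int|x|^2|\nabla^mu|^2$, which is not a lower order term. Our observation is that (\ref{euclid}) improves itself by a term of exactly this form. If $v$ is supported in the ball of radius $\rho$ about the origin and $\int x|v|^{2^\#}dx=0$, then multiplication by any of the functions
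\[ \Bigl(1\pm\frac{x_i}{2\rho}\Bigr)^{1/2^\#}, \qquad 1\leq i\leq n, \]
leaves $\norm{v}_{2^\#}$ unchanged. By concavity, the mean of their squares is at most $1-c\rho^{-2}|x|^2$. For small $\rho$ this gain exceeds the curvature error. The moment condition is arranged by choosing where to center the coordinates.

The use of vanishing first moments has a long history on the sphere. Aubin \cite{aubin79} showed that this condition lowers the Sobolev constant. Fixing the center of mass and then testing with coordinate functions is the device of Hersch \cite{hersch}, applied to Sobolev inequalities by Chang--Yang \cite{cy} and Frank--Lieb \cite{fl}; see also Wei--Yan--Ye \cite{wyy}. The work closest in spirit to ours is that of Frank--Jin--Wang--Xiong \cite{fjwx} on the sharp form of Aubin's first order inequality on the sphere. They absorb localization errors by bounding a second moment of the critical density by the Sobolev deficit and a lower order norm, using concentration compactness and a stability theorem. For small exponents they instead average over multipliers which are roots of linear functions. The center of mass in Step 3 is the classical one (see Karcher \cite{karcher}), and the partition of unity in Section 2.2 is used as in \cite{aubin76,mazumdar}. What we have not found elsewhere is the inequality of Step 1 and its use to cancel the curvature term.

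All lower order terms are handled by one standard fact on integration by parts, which is proved in Appendix A.

\section{Proof of Theorem 1.1}

We write $p=2^\#$ and $K=K(m,n)$. All functions are real valued. The open geodesic ball of center $z$ and radius $\rho$ is $B_z(\rho)$, and $B_0(\rho)$ is the Euclidean ball about the origin. On open subsets of $\bbR^n$ we set
\[ |D^kv|^2=\sum_{i_1,\dots,i_k}(\partial_{i_1\dots i_k}v)^2, \qquad \norm{v}^2_{H^2_{m-1}}=\sum_{k=0}^{m-1}\int|D^kv|^2\,dx. \]
By Plancherel's theorem, the integral in (\ref{euclid}) equals $\int|D^mv|^2\,dx$.

By the \emph{symbol} of a quadratic form
\begin{equation}\label{form}
Q(v)=\sum_{|\alpha|,|\beta|\leq m}\int a_{\alpha\beta}\,\partial^\alpha v\,\partial^\beta v\,dx
\end{equation}
we mean the function $\sum_{|\alpha|=|\beta|=m}a_{\alpha\beta}(x)\xi^{\alpha+\beta}$. For smooth $f$ and $h$, the Leibniz rule shows that the forms
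\[ \int h\,|D^m(fv)|^2\,dx \qquad\text{and}\qquad \int h\,|\Delta_g^{\frac m2}(fv)|_g^2\,dx \]
have symbols $hf^2|\xi|^{2m}$ and $hf^2(g^{ij}\xi_i\xi_j)^m$ respectively. Lemma \ref{symbol} says that \emph{two forms with the same symbol differ by at most $C\norm{v}^2_{H^2_{m-1}}$}, where $C$ depends only on $m$, $n$ and $C^{2m}$ bounds for their coefficients.

\subsection{Local Analysis}

Fix $\rho_0>0$ smaller than the injectivity radius of $(M,g)$. Put $\theta=\frac2p\in(0,1)$ and $c=\frac{\theta(1-\theta)}{8n}$.

\medskip
\textbf{Step 1:} \emph{For each $\rho>0$ there is $C_\rho=C(m,n,\rho)$ such that every $v\in C_c^\infty(B_0(\rho))$ with $\int x\,|v|^p\,dx=0$ satisfies}
\begin{equation}\label{step1}
\norm{v}_p^2\leq K\int\Bigl(1-\frac{c}{\rho^2}|x|^2\Bigr)|D^mv|^2\,dx+C_\rho\norm{v}^2_{H^2_{m-1}}.
\end{equation}

The $2n$ functions $\varphi_i^\pm=(1\pm\frac{x_i}{2\rho})^{1/p}$ are smooth on the closure of $B_0(\rho)$, and the moment condition gives
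\[ \int|\varphi_i^\pm v|^p\,dx=\int\Bigl(1\pm\frac{x_i}{2\rho}\Bigr)|v|^p\,dx=\int|v|^p\,dx. \]
Apply (\ref{euclid}) to each $\varphi_i^\pm v$ and average. With $w=\frac1{2n}\sum_{i,\pm}(\varphi_i^\pm)^2$, we get
\[ \norm{v}_p^2\leq\frac{K}{2n}\sum_{i,\pm}\int|D^m(\varphi_i^\pm v)|^2\,dx\leq K\int w\,|D^mv|^2\,dx+C_\rho\norm{v}^2_{H^2_{m-1}}. \]
The second inequality is Lemma \ref{symbol}, since both forms have symbol $Kw|\xi|^{2m}$. As $0<\theta<1$, the binomial coefficients $\binom{\theta}{2k}$ with $k\geq1$ are negative. Hence for $|t|<1$,
\[ \frac{(1+t)^\theta+(1-t)^\theta}{2}=\sum_{k\geq0}\binom{\theta}{2k}t^{2k}\leq1-\frac{\theta(1-\theta)}{2}\,t^2. \]
Taking $t=\frac{x_i}{2\rho}$ and averaging over $i$ yields $w\leq1-c\rho^{-2}|x|^2$, which proves (\ref{step1}).

\medskip
\textbf{Step 2:} \emph{There are constants $A,C>0$, depending only on $(M,g)$, $m$ and $\rho_0$, with the following property. Let $x_0\in M$ and $u\in C_c^\infty(B_{x_0}(\rho_0))$. In normal coordinates at $x_0$, write $dv_g=J\,dx$ and $v=J^{1/p}u$. Then $\norm{v}^2_{H^2_{m-1}}\leq C\norm{u}^2_{H^2_{m-1}(M)}$ and}
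\begin{equation}\label{step2}
\int(1-A|x|^2)\,|D^mv|^2\,dx\leq\int_M|\Delta^{\frac m2}u|^2\,dv_g+C\norm{u}^2_{H^2_{m-1}(M)}.
\end{equation}

A normal chart is determined by a point of the orthonormal frame bundle of $M$, which is compact, and $g_{ij}(x)$ depends smoothly on this point and on $x$ for $|x|\leq\rho_0$. So $g_{ij}$, $g^{ij}$, $J$, $J^{-1}$ and their derivatives of any given order are bounded independently of the chart. This gives the bound on $\norm{v}_{H^2_{m-1}}$ and makes the constants below independent of $x_0$.

Regarded as forms in $v$, the expressions
\[ \int_M|\Delta^{\frac m2}u|^2\,dv_g=\int J\,|\Delta_g^{\frac m2}(J^{-1/p}v)|_g^2\,dx \]
and
\begin{equation}\label{model}
\int J^{1-\theta}g^{i_1j_1}\cdots g^{i_mj_m}\,\partial_{i_1\dots i_m}v\;\partial_{j_1\dots j_m}v\,dx
\end{equation}
both have symbol $J^{1-\theta}(g^{ij}\xi_i\xi_j)^m$. By Lemma \ref{symbol} they differ by at most $C\norm{v}^2_{H^2_{m-1}}$. In normal coordinates $g^{ij}=\delta^{ij}+O(|x|^2)$ and $J=1+O(|x|^2)$, so the integrand of (\ref{model}) is at least $(1-A|x|^2)|D^mv|^2$ for a suitable $A$. This proves (\ref{step2}).

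\medskip
\textbf{Step 3:} \emph{Let $0<\rho\leq\rho_0$, $z\in M$ and $u\in C_c^\infty(B_z(\rho/3))$. There is $x_0\in M$ such that $\supp u\subset B_{x_0}(\rho)$ and}
\begin{equation}\label{step3}
\int_M\exp_{x_0}^{-1}(y)\,|u(y)|^p\,dv_g(y)=0.
\end{equation}

We may assume $\norm{u}_p=1$. On the connected component of $z$, let $x_0$ be a minimum point of the continuous function
\[ F(q)=\int_{\supp u} d_g(q,y)^2\,|u(y)|^p\,dv_g(y). \]
Since $F(x_0)\leq F(z)<(\rho/3)^2$, some point of $\supp u$ lies at distance less than $\rho/3$ from $x_0$. The diameter of $\supp u$ is less than $2\rho/3$, so $\supp u\subset B_{x_0}(\rho)$. Wherever $d_g(q,y)$ is less than the injectivity radius, $d_g(q,y)^2$ is smooth and its gradient in $q$ is $-2\exp_q^{-1}(y)$. Thus $F$ is smooth near $x_0$, and $\nabla F(x_0)=0$ is (\ref{step3}).

\subsection{Main Argument}

Fix $\rho\in(0,\rho_0]$ so small that $c\rho^{-2}\geq A$. This is possible because neither $c$ nor $A$ depends on $\rho$.

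Suppose first that $u$ is smooth and supported in a ball of radius $\rho/3$. Take $x_0$ from Step 3 and define $v\in C_c^\infty(B_0(\rho))$ as in Step 2. Since $|v|^p\,dx=|u|^p\,dv_g$, we have $\norm{v}_p=\norm{u}_p$, and (\ref{step3}) reads $\int x\,|v|^p\,dx=0$. Steps 1 and 2 therefore give
\begin{equation}\label{local}
\begin{aligned}
\norm{u}_p^2&\leq K\int(1-A|x|^2)\,|D^mv|^2\,dx+C_\rho\norm{v}^2_{H^2_{m-1}}\\
&\leq K\int_M|\Delta^{\frac m2}u|^2\,dv_g+B_0\norm{u}^2_{H^2_{m-1}(M)},
\end{aligned}
\end{equation}
with $B_0$ independent of $u$.

Now let $u\in C^\infty(M)$ be arbitrary. Choose smooth functions $\psi_1,\dots,\psi_N$ with no common zero, each supported in a ball of radius $\rho/3$. Set $\eta_j=\psi_j/(\sum_k\psi_k^2)^{1/2}$, so that $\sum_j\eta_j^2=1$. By the triangle inequality in $L^{p/2}(M)$ and (\ref{local}),
\begin{equation}\label{sum}
\begin{aligned}
\norm{u}_p^2=\Bigl\lVert\sum_j(\eta_ju)^2\Bigr\rVert_{p/2}&\leq\sum_j\norm{\eta_ju}_p^2\\
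&\leq K\sum_j\int_M|\Delta^{\frac m2}(\eta_ju)|^2\,dv_g+C\norm{u}^2_{H^2_{m-1}(M)}.
\end{aligned}
\end{equation}
The last sum differs from $\int_M|\Delta^{\frac m2}u|^2\,dv_g$ by
\[ \sum_k\int_M\eta_k^2\,\Bigl(\sum_j|\Delta^{\frac m2}(\eta_ju)|^2-|\Delta^{\frac m2}u|^2\Bigr)\,dv_g. \]
In a fixed normal chart containing $\supp\eta_k$, the $k$th term is a form in $u$ with compactly supported coefficients. Its symbol vanishes because $\sum_j\eta_j^2=1$. By Lemma \ref{symbol} it is bounded by $C\norm{u}^2_{H^2_{m-1}(M)}$. Hence (\ref{sum}) gives (\ref{sharp}) for smooth $u$, and the density of $C^\infty(M)$ in $H^2_m(M)$, with Fatou's lemma, gives it for all $u\in H^2_m(M)$. \qed

\appendix
\section{A Technical Lemma}

The following is a version of the familiar fact that a formally self-adjoint scalar differential operator with real coefficients has even order.

\begin{lem}\label{symbol}
Let $\Omega\subset\bbR^n$ be open, and let $Q$ be a form \textup{(\ref{form})} on $\Omega$ with smooth real coefficients whose symbol vanishes identically. Let $v\in C^\infty(\Omega)$, and assume that either $v$ or all of the $a_{\alpha\beta}$ have compact support in $\Omega$. Then
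\[ |Q(v)|\leq C(m,n)\,\max_{\alpha,\beta}\norm{a_{\alpha\beta}}_{C^{2m}(\Omega)}\,\norm{v}^2_{H^2_{m-1}}. \]
\end{lem}

\begin{proof}
Let $a$ be a linear combination of the coefficients and their derivatives. For arbitrary multi-indices $\alpha,\beta$ put $I(a;\alpha,\beta)=\int_\Omega a\,\partial^\alpha v\,\partial^\beta v\,dx$, and call $|\alpha|+|\beta|$ the degree of this term. Integration by parts gives
\[ I(a;\alpha+e_i,\beta)+I(a;\alpha,\beta+e_i)=-I(\partial_ia;\alpha,\beta). \]
Suppose that $\alpha+\beta=\alpha'+\beta'$ has length $k$. Moving one derivative at a time, we obtain
\begin{equation}\label{move}
I(a;\alpha,\beta)=(-1)^{|\alpha|-|\alpha'|}I(a;\alpha',\beta')+R,
\end{equation}
where $R$ is a sum of at most $k$ terms $\pm I(\partial_ia;\mu,\nu)$ of degree $k-1$.

We claim that every term of degree $k\leq2m-1$ satisfies
\begin{equation}\label{low}
|I(a;\alpha,\beta)|\leq C(m,n)\,\norm{a}_{C^k(\Omega)}\norm{v}^2_{H^2_{m-1}}.
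\end{equation}
This is clear for $k=0$. For $k\geq1$ we may assume by induction that $R$ in (\ref{move}) obeys this bound. If $k\leq2m-2$, choose $\alpha'$ and $\beta'$ of length at most $m-1$ and apply the Cauchy--Schwarz inequality. If $k=2m-1$, choose $(\alpha',\beta')=(\beta,\alpha)$. The sign in (\ref{move}) is then $-1$, so $2I(a;\alpha,\beta)=R$. The claim follows.

It remains to treat the terms of $Q$ with $|\alpha|=|\beta|=m$. For each $\gamma$ of length $2m$, fix a splitting $\gamma=\alpha_\gamma+\beta_\gamma$ with $|\alpha_\gamma|=|\beta_\gamma|=m$. By (\ref{move}), up to terms covered by (\ref{low}), these terms add up to
\[ \sum_{|\gamma|=2m}I(s_\gamma;\alpha_\gamma,\beta_\gamma), \qquad\text{where}\quad s_\gamma=\sum_{\substack{\alpha+\beta=\gamma\\ |\alpha|=|\beta|=m}}a_{\alpha\beta}. \]
Each $s_\gamma$ is zero, being the coefficient of $\xi^\gamma$ in the symbol of $Q$.
\end{proof}

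\end{document}
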